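# Stability of $q$-breathers at arbitrary energy in chains with strong on-site potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng *et al.* estimated the instability thresholds of $q$-breathers (QBs) in chains with on-site potentials, and concluded that a strong quadratic on-site term $\phi_2$ keeps QBs stable at any nonlinearity. We prove that, in the Klein–Gordon chain, this holds for the lowest seed mode and fails for every other fixed seed mode in long chains. For $\phi_2\ge1/2$ the lowest QB exists at all energies. It is linearly stable for every chain length when $\phi_4\varepsilon\ge\frac49(4-3\phi_2)$, where $\phi_4$ is the quartic on-site coefficient and $\varepsilon$ the specific energy. This threshold is exact for long chains, so stability at all energies and lengths sets in at $\phi_2=4/3$. Each higher QB of a long, strongly pinned chain becomes unstable before $\phi_4\varepsilon$ reaches $6\phi_2$. We also obtain the tip and both edges of the sideband instability tongues, including inter-site nonlinearity.

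## I. INTRODUCTION

A substrate or a trap acts on a lattice through an on-site potential. It opens a gap in the phonon spectrum and changes which modes can exchange energy. A direct probe of this exchange is the stability of $q$-breathers (QBs), the periodic orbits that continue individual normal modes. QBs were introduced for the Fermi–Pasta–Ulam–Tsingou (FPUT) chain [1] and later studied in the discrete nonlinear Schrödinger (DNLS) lattice [2].

Deng *et al.* [3] added on-site terms to the FPUT-$\beta$ chain. Using the averaging method of Ref. [4], they derived a threshold for the resonance of the seed mode $q_0$ with the sidebands $q_0\pm m$. Their formula assumes $m\ll q_0$, gives one edge of each unstable region, and does not apply to $q_0=1$. From computations with 31 particles they also inferred that sufficiently strong pinning removes all instabilities.

Related work points to a second mechanism, located at the nodes of a standing wave. Discrete dark solitons [5], including those with several holes [6], and standing waves on infinite chains [7] show oscillatory instabilities. These have been analyzed numerically, near the anticontinuous limit [8], and by exponential asymptotics near the continuum limit [9]. Deciding the stability of a QB requires control of a whole branch, at finite amplitude and with an unknown pattern of nodes.

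Here we provide such control. Section II introduces the model. Section III gives the exact threshold for $q_0=1$, and Sec. IV proves instability for $q_0\ge2$. Section V determines the sideband tongues, and Sec. VI discusses the results. Longer derivations are in the appendices. We use the band analysis and coding sequences of Aubry [10], and Pontryagin's theorem as applied to stability problems in Ref. [11].

## II. MODEL AND METHOD

### A. Model

The Hamiltonian is
$$
H=\sum_{j=1}^N\Big(\frac{p_j^2}2+\frac{\phi_2}2x_j^2+\frac{\phi_4}4x_j^4\Big)+\sum_{j=0}^N\Big[\frac{(x_{j+1}-x_j)^2}2+\frac\beta4(x_{j+1}-x_j)^4\Big],
$$
with $x_0=x_{N+1}=0$. Put $h=\pi/(N+1)$. Mode $q$ has profile $\sin(qhj)$ and frequency $\omega_q=(\phi_2+\Omega_q^2)^{1/2}$, where $\Omega_q=2\sin(qh/2)$. The specific energy is $\varepsilon=E/(N+1)$. As in Ref. [3], Cases I, II and III mean $\beta=0$, $\phi_4=0$ and $\phi_2=0$.

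A QB with seed $q_0$ is an orbit on the branch that bifurcates from mode $q_0$. We denote its frequency by $\omega$. It is even in time and changes sign after half a period. Let $M$ be the half-period propagator of the variational equation; the squares of its eigenvalues are the Floquet multipliers.

The QB is *stable* if, apart from the trivial pair at $-1$, the eigenvalues of $M$ are semisimple and lie on the unit circle. It is *unstable* if one lies outside the circle.

### B. Fourier Representation of QBs

Sections III and IV concern Case I with $\phi_4>0$. Set
$$
\tau=\omega t,\qquad \mu=\omega^2-\phi_2>0,\qquad x_j=\sqrt{\mu/\phi_4}\,u_j(\tau).
$$
Write $[f]_k$ for the coefficient of $\cos(2k+1)\tau$ in $f$, and $\|f\|=\sum_k|[f]_k|$. We write $f\preceq F$ if each Fourier coefficient of $f$ is bounded in modulus by that of $F$. This relation is preserved under products.

With $\Delta$ the discrete Laplacian, the equation of motion is
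$$
\omega^2\eta_j''+\phi_2\eta_j-\Delta\eta_j+\mu W_j\eta_j=0,\tag{1}
$$
for $\eta=u$ and $W_j=u_j^2$. Its Fourier components, with $n=2k+1$, are
$$
(n^2\omega^2-\phi_2-2)[\eta_j]_k+[\eta_{j-1}]_k+[\eta_{j+1}]_k=\mu[W_j\eta_j]_k.\tag{2}
$$
For $\phi_2\ge1/2$ the higher harmonics lie above the phonon band:
$$
n^2\omega^2-\phi_2-4\ge n^2\mu\qquad(n\ge3).\tag{3}
$$

The variational equation is associated with the form
$$
Q(\xi)=\int_0^\pi\sum_j\big[\omega^2|\xi_j'|^2-(\phi_2+3\mu u_j^2)|\xi_j|^2-|\xi_{j+1}-\xi_j|^2\big]d\tau.
$$
For constants $\chi_j$, summation by parts, together with Eq. (1) and its time derivative, gives
$$
\begin{aligned}
Q(\chi u)&=-\sum_j|\chi_{j+1}-\chi_j|^2\int_0^\pi u_ju_{j+1}\,d\tau-2\mu\sum_j|\chi_j|^2\int_0^\pi u_j^4\,d\tau,\\
Q(\chi u')&=-\sum_j|\chi_{j+1}-\chi_j|^2\int_0^\pi u_j'u_{j+1}'\,d\tau.
\end{aligned}\tag{4}
$$

## III. THE FUNDAMENTAL QB IN CASE I

### A. QB Solutions

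We compare the QB with an isolated oscillator of the same frequency,
$$
x=A\,\mathrm{cn}(\gamma t\,|\,\mathsf m),\qquad \gamma^2=\phi_2+\phi_4A^2,\qquad \mathsf m=\frac{\phi_4A^2}{2\gamma^2}<\frac12 .
$$
Its energy is $\varepsilon_D(\omega)=\phi_2A^2/2+\phi_4A^4/4$. Let $X(\tau)$ be this orbit in the scaled variables, and put $d_j=X-u_j$. Define
$$
B=\sum_{k\ge0}20^{-k}\cos(2k+1)\tau,\qquad Z=\cos\tau+\frac{11}4\sum_{k\ge1}10^{-k}\cos(2k+1)\tau .
$$

**Lemma 1.** *For $\phi_2\ge1/2$ and every $N$, mode 1 continues to an analytic branch $u(\mu)$, $\mu>\Omega_1^2$, on which the energy takes every positive value. For $1\le j\le N$,*
$$
[u_j]_0>0,\quad [d_j]_0>0,\quad u_j\preceq[u_j]_0B,\quad d_j\preceq[d_j]_0Z.\tag{5}
$$

The proof is in Appendix A. We have $|\cos n\tau|\le n|\cos\tau|$ for odd $n$, while $\sum_{k\ge1}n[B]_k<0.17$ and $\sum_{k\ge1}n[Z]_k<0.99$. Hence Eq. (5) implies
$$
\frac{u_j}{\cos\tau}\ge0.83[u_j]_0,\qquad \frac{d_j}{\cos\tau}\ge0.01[d_j]_0,\qquad |u_j|\le|X|.\tag{6}
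$$
By Eq. (5) and Parseval's identity, the bond integrals in Eq. (4) are positive for $1\le j<N$.

### B. Floquet Analysis and the Exact Threshold

**Theorem 1.** *Let $\phi_2\ge1/2$ and $q_0=1$.*

*(a) The QB has $\varepsilon\le\varepsilon_D(\omega)$, and $\varepsilon\to\varepsilon_D(\omega)$ as $N\to\infty$ at fixed $\omega$.*

*(b) The QB is stable for every $N$ if*
$$
\phi_4\varepsilon_D(\omega)\ge\tfrac49(4-3\phi_2).\tag{7}
$$

*(c) If Eq. (7) fails, the QB of frequency $\omega$ is unstable for all sufficiently large $N$.*

In particular, $\phi_4\varepsilon\ge\frac49(4-3\phi_2)$ guarantees stability at every length. Within $\phi_2\ge1/2$, the QB is stable for all energies and all lengths exactly when $\phi_2\ge4/3$.

*Proof.* (a) At $\tau=\pi/2$ the energy is purely kinetic, and Eq. (6) gives $|u_j'|\le|X'|$ there. Thus $E\le N\varepsilon_D$.

Let $m_j=\int_0^\pi u_jX\,d\tau$, which is comparable to $[u_j]_0$. Combining the equations for $u_j$ and $X$ gives
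$$
-\Delta m_j=\mu\int_0^\pi u_jX(X+u_j)d_j\,d\tau\ge c\,[u_j]_0[d_j]_0,
$$
where $c>0$ depends only on $\omega$ and $\phi_2$. So $m_j$ is concave, and summing over $j$ bounds $\sum_j[u_j]_0[d_j]_0$ uniformly in $N$.

Wherever $[u_j]_0\le[X]_0/2$, we have $-\Delta m_j\ge c'm_j$. By Sturm comparison, a positive sequence can satisfy this only on intervals of bounded length. Concavity then shows that $[u_j]_0$ is bounded below outside two end intervals of bounded length. Therefore
$$
\sum_{j=1}^N[d_j]_0\le C\quad\text{uniformly in }N.\tag{8}
$$
Together with Eq. (5), this proves (a).

(b) In the variable $s=\gamma t$, the operator $-\omega^2\partial_\tau^2-\phi_2-3\mu X^2$ becomes
$$
\gamma^2(-\partial_s^2+6\mathsf m\,\mathrm{sn}^2s)-\phi_2-6\mathsf m\gamma^2 .
$$
The bracket is the two-gap Lamé operator [12], familiar from the stability of uniform quartic oscillations [13]. Its second and third periodic eigenvalues are $4+\mathsf m$ and $2+2\mathsf m+2\sqrt{1-\mathsf m+\mathsf m^2}$, and they bound an open gap. The second $\pi$-periodic eigenvalue of our operator is therefore
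$$
\Lambda=3\phi_2+\tfrac32\phi_4A^2 .
$$
Substitution into $\varepsilon_D$ shows that Eq. (7) is equivalent to $\Lambda\ge4$.

Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of $Q$ on functions with $\xi(\tau+\pi)=e^{i\theta}\xi(\tau)$. They are continuous in $\theta$, and the number that vanish at $\theta$ equals $\dim\ker(M-e^{i\theta})$.

At $\theta=0$, the bounds $|u_j|\le|X|$ and $-\Delta\le\Omega_N^2<4$ give $\lambda_{N+1}(0)>\Lambda-4\ge0$.

At $\theta=\pi$, the even functions $\chi u$ and the odd functions $\chi u'$ are $Q$-orthogonal. By Eq. (4), $Q$ is negative on the $2N$-dimensional space they span, except along $u'$. Hence $\lambda_{2N-1}(\pi)<0$.

Each of $\lambda_{N+1},\dots,\lambda_{2N-1}$ must therefore vanish in $(0,\pi)$. This supplies $N-1$ independent eigenvectors of $M$ with eigenvalues on the open upper unit semicircle, and $N-1$ complex conjugates. The eigenvalue $-1$ has even multiplicity because $M$ is symplectic. All $2N$ eigenvalues are now accounted for, so the QB is stable.

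(c) Let $M_\kappa$ be the half-period propagator for perturbations of wave number $\kappa$ about the uniform oscillation $u_j=X$. It belongs to the Lamé problem above, with spectral parameter $4\sin^2(\kappa/2)$. If $\Lambda<4$, this parameter lies in the gap for an open set of $\kappa$.

Fix an even integer $l$. The coupling is between nearest neighbors and the coefficients are bounded. The Dyson series therefore shows that a diagonal block of $M^l$ depends arbitrarily weakly on sufficiently distant sites, uniformly in $N$. Equation (8) then yields
$$
\lim_{N\to\infty}\frac{\operatorname{tr}M^l}N=\frac1\pi\int_0^\pi\operatorname{tr}M_\kappa^l\,d\kappa .
$$
The integrand is at least $-2$ everywhere and grows exponentially with $l$ in the gap. For large $l$ the limit exceeds 2, which forces an eigenvalue of $M$ outside the unit circle. ∎

## IV. HIGHER SEED MODES IN CASE I

Let $I=[25/3,\,42/5]$.

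**Theorem 2.** *For all but countably many $\mu_*\in I$ and every $q_0\ge2$, there are $N_0,\Phi,c>0$ with the following property. If $N\ge N_0$ and $\phi_2\ge\Phi$, the branch with seed $q_0$, followed within $\mu\le\mu_*$, reaches $\mu=\mu_*$ and satisfies $\phi_4\varepsilon<6\phi_2$. Every QB on it with $\mu=\mu_*$ is unstable, with growth rate at least $c/\sqrt{\phi_2}$.*

The constants $N_0$ and $\Phi$ are chosen once, so no further increase of the pinning or the length removes the instability. The proof occupies the rest of this section.

### A. QB Solutions

Suppose $0<\mu\le9$ and $\max_j\|u_j\|\le2$. Write $u_j=a_j\cos\tau+y_j$, where $y_j$ contains the higher harmonics. Fix $j$ and put
$$
\mathsf a=\max_i100^{-|i-j|}|a_i|,\qquad \mathsf y=\max_i100^{-|i-j|}\|y_i\|.
$$
We have $\|u_i^3\|\le4(|a_i|+\|y_i\|)$. Iterating the $k=0$ component of Eq. (2) outward from sites $j$ and $j+1$, and summing the other components, gives
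$$
\mathsf a\le|a_j|+|a_{j+1}|+\tfrac12(\mathsf a+\mathsf y),\qquad(8\phi_2-2)\mathsf y\le200\mathsf y+36(\mathsf a+\mathsf y).
$$
For large $\phi_2$ it follows that $\mathsf a\le3(|a_j|+|a_{j+1}|)$ and $\mathsf y=O(\mathsf a/\phi_2)$. Thus $v_j=\frac{\sqrt3}2a_j$ obeys, uniformly in $N$,
$$
v_{j-1}+v_{j+1}=G(v_j)+\mu\,O(\phi_2^{-1})(|v_j|+|v_{j+1}|),\qquad G(v)=(2-\mu)v+\mu v^3.\tag{9}
$$

At a maximum of $|v_j|$, Eq. (9) gives $v_j^2\le1+O(\phi_2^{-1})$. The branch therefore never reaches $\|u_j\|=2$. Evaluating the energy at $\tau=\pi/2$ gives $\phi_4\varepsilon\le\frac23\mu\phi_2[1+O(\phi_2^{-1})]$, which is below $6\phi_2$ for $\mu\le42/5$.

Two consecutive zeros of $v$ force $u=0$. By Eq. (9), a single zero has neighbors of opposite sign. The number of sign changes of $v$ is consequently constant along the branch, and it equals $q-1$ near mode $q$.

By Rabinowitz's theorem [14], the branch either returns to another mode or leaves every compact subset of $0<\mu<\mu_*$. The nodal count excludes a return. The estimate $\max_j|\Delta a_j|\le C\mu\max_j|a_j|$ excludes $\mu\to0$ at fixed $N$. Hence the branch reaches $\mu_*$ with $q_0-1$ sign changes.

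### B. Instability of the Nodes

Without its error term, Eq. (9) is the stationary DNLS equation. For $\mu\ge25/3$, the set $G^{-1}[-2,2]$ consists of three intervals, contained in $[-1,-\frac35]$, $[-\frac25,\frac25]$ and $[\frac35,1]$. On them $|G'|\ge7/3$. Label the intervals $-1,0,1$.

The map $v_j\mapsto G^{-1}(v_{j-1}+v_{j+1})$, with a prescribed branch at each site, is a contraction. So each code $c_j\in\{0,\pm1\}$ determines exactly one solution with $|v_j|\le1$, and all such solutions arise in this way.

We call a site with $c_j=0$ a *hole*. A *defect* is a hole or a bond with $c_jc_{j+1}=-1$. Put $U_j=\mu v_j^2$ and $L_0=-\Delta-\mu+2U$. The DNLS stability problem for $\psi=(f,g)$ is
$$
K\psi=\nu J\psi,\qquad K=\begin{pmatrix}L_0&U\\U&L_0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{10}
$$

**Lemma 2.** *Take any code with a finite, nonzero number of defects, on $\mathbb Z$ or on a half-line with a fixed end. For all but finitely many $\mu\in I$, Eq. (10) has a nonreal eigenvalue with an $\ell^2$ eigenvector.*

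The proof is in Appendix B. There are countably many such codes, and we choose $\mu_*$ outside all their exceptional sets.

Suppose Theorem 2 fails. Then there is a sequence of QBs at $\mu_*$, with $N,\phi_2\to\infty$, whose growth rates are $o(\phi_2^{-1/2})$.

If $|v_j|\le1/2$, then $G(v_j)=-bv_j$ with $b>4$. By Eq. (9), such a site is adjacent to a sign change. Every pointwise limit of translates of the sequence is therefore a coded solution with finitely many defects. Centering at a sign change gives a limit with at least one defect. Let $\nu_0$ be its nonreal eigenvalue from Lemma 2.

Insert
$$
\xi=e^{i\nu t/2\omega}\sum_{n\ \rm odd}\xi_ne^{in\omega t}
$$
into the variational equation. For bounded $\nu$, the operators acting on harmonics $|n|\ge3$ have inverses of size $O(\phi_2^{-1})$. Eliminating these harmonics leaves, for $\psi=(\xi_1,\xi_{-1})$,
$$
\mathcal A(\nu)\psi=0,\qquad\mathcal A(\nu)=K-\nu J+O(\phi_2^{-1}).
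$$
The remainder is holomorphic in $\nu$, and its $\ell^\infty$ operator norm is bounded as indicated, uniformly in $N$.

Choose a closed disc about $\nu_0$, disjoint from the real axis, whose boundary avoids the eigenvalues of all codes with finitely many defects. This is possible because the nonreal eigenvalues of each code are isolated.

On this boundary, $\mathcal A^{-1}$ is bounded along the sequence. Otherwise we could center approximate null vectors at their maxima and obtain a nonzero bounded solution of Eq. (10) for one of those codes. For nonreal $\nu$ a bounded solution decays exponentially, so it would be an eigenvector.

If $\mathcal A$ were invertible throughout the disc, the maximum principle would bound $\mathcal A(\nu_0)^{-1}$. This is impossible, since truncations of the limiting eigenvector are approximate null vectors of $\mathcal A(\nu_0)$. So $\mathcal A$ is singular somewhere in the disc. The QB then has growth rate at least $|\operatorname{Im}\nu|/2\omega\ge c/\sqrt{\phi_2}$, a contradiction. ∎

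## V. SIDEBAND THRESHOLDS WITH INTER-SITE NONLINEARITY

We now allow $\beta,\phi_4\ge0$, not both zero. Let $1\le m<q_0<(N+1)/2$, with $2q_0+m\ne N+1$. Subscripts $0,\pm$ refer to the modes $q_0,q_0\pm m$. Put $\alpha=q_0h$, $\kappa=mh$, and
$$
\delta(\phi_2)=\omega_++\omega_--2\omega_0,\qquad\Gamma_{ij}=\phi_4+\beta\Omega_0^2\Omega_i\Omega_j,
$$
$$
R=\frac{2\Gamma_{++}}{\omega_+}+\frac{2\Gamma_{--}}{\omega_-}-\frac{3\Gamma_{00}}{\omega_0},\qquad S=\frac{\Gamma_{+-}}{\sqrt{\omega_+\omega_-}} .
$$

**Theorem 3.** *The detuning $\delta$ has exactly one positive zero,*
$$
\phi_2^*=\sin\alpha\tan\alpha\cos^2(\kappa/2)-4\sin^2(\alpha/2).\tag{11}
$$
*Assume that at $\phi_2^*$ no $\omega_q$ with $q\ne q_0$ is an odd multiple of $\omega_0$, and that $\omega_q\pm\omega_+\notin2\omega_0\mathbb Z$ for $q\ne q_0\pm m$. Then, near $(\phi_2,\varepsilon)=(\phi_2^*,0)$, the sideband multipliers are off the unit circle precisely between two analytic curves*
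$$
\delta(\phi_2)=-\frac{3\varepsilon}{4\omega_0^2}(R\pm S)+O(\varepsilon^2).\tag{12}
$$

The proof is in Appendix C. There is one tip for each $m=1,\dots,q_0-1$, in agreement with the $q_0-1$ rings reported in Ref. [3].

For $m\ll q_0$, both $R$ and $S$ approach $\Gamma_{00}/\omega_0$. Expanding $\delta$ to order $\kappa^2$, the curve with $R+S$ becomes
$$
(\phi_2+2)\cos\alpha=1+\cos^2\alpha-\frac{3\varepsilon\Gamma_{00}}{2\kappa^2}.
$$
This contains the transition curves of Ref. [3] for all three cases. Equation (12) removes the restriction $m\ll q_0$ and supplies the second edge.

For $N=31$, $q_0=2$ and $m=1$, Eq. (11) gives $\phi_2^*=2.83\times10^{-4}$. Reference [3] finds numerically that the unstable region ends near $2.84\times10^{-4}$, whereas its analytic curve ends at $3.76\times10^{-4}$.

## VI. CONCLUSION AND DISCUSSION

In long Klein–Gordon chains, strong pinning gives stability at all energies to the fundamental QB and to no other fixed seed mode. For the fundamental QB, the threshold is the straight line $\phi_4\varepsilon=\frac49(4-3\phi_2)$, which reaches zero at $\phi_2=4/3$. For higher seeds, the sideband tongues emanate from the values (11), but the nodes destabilize the orbit at $\phi_4\varepsilon<6\phi_2$ however large $\phi_2$ is.

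All statements concern linear stability. Theorems 1 and 2 assume $\beta=0$, and Theorem 3 is local near each tip. The constants $N_0$ and $\Phi$ come from a compactness argument, so Theorem 2 does not decide the particular length $N=31$. Making them explicit, and treating $\beta\ne0$ at large amplitude, remain open.

## APPENDIX A: PROOF OF LEMMA 1

**Majorants.** The Fourier series of cn [12] gives
$$
\frac{[X]_k}{[X]_0}=\frac{\mathsf q^k(1+\mathsf q)}{1+\mathsf q^{2k+1}},
$$
with nome $\mathsf q\le e^{-\pi}$. Hence $X\preceq[X]_0B$. The coefficients are positive and $[X^3]_0=[X]_0$, so $[X]_0^2\le4/3$.

Put $b=1/20$. Expanding $B=\operatorname{Re}[e^{i\tau}/(1-be^{2i\tau})]$ gives
$$
\tfrac43[B^3]_k=b^k\Big[\frac{k(k+1)}{6b}+\frac{k+1}{1-b^2}+\frac{b+b^2}{(1-b^2)^2}\Big].
$$
With $n=2k+1$, it follows that
$$
\tfrac43[B^3]_0<1.06,\qquad\tfrac43[B^3]_k\le(n^2-0.06)[B]_k\quad(k\ge1).\tag{A1}
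$$

Likewise $4B^2=\sum_{l\in\mathbb Z}w_{|l|}e^{2il\tau}$, where $w_l=lb^{l-1}+2b^l/(1-b^2)$. Thus
$$
[4B^2Z]_k=\sum_{l\ge0}(w_{|k-l|}+w_{k+l+1})[Z]_l .
$$
For $k=0,1,2$ this sum is less than $3.44$, $1.79$ and $0.48$, respectively. For $k\ge3$ it is at most
$$
[Z]_k\sum_{l\in\mathbb Z}w_{|l|}10^l=10\Big(2+\frac{0.1}{0.995}\Big)^2[Z]_k<45[Z]_k .
$$
Therefore
$$
[4B^2Z]_0<3.45,\qquad[4B^2Z]_k\le(n^2-2.45)[Z]_k\quad(k\ge1).\tag{A2}
$$

**A maximum principle.** Let $\eta$ solve Eq. (1), with positive first harmonics at interior sites and boundary values $0$ or $X$. Put $\sigma_k=\max_j|[\eta_j]_k|/[\eta_j]_0$, including the boundary sites when they are nonzero, and let $\Sigma=\sum_k\sigma_k\cos n\tau$.

Suppose the maximum for some $k\ge1$ is attained at an interior site $j$. In Eq. (2), bound the neighbor terms by $\sigma_k([\eta_{j-1}]_0+[\eta_{j+1}]_0)$. Evaluate this sum by the $k=0$ equation and use Eq. (3). The result is
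$$
\sigma_k\Big(n^2+1-\frac{[W_j\eta_j]_0}{[\eta_j]_0}\Big)\le\frac{|[W_j\eta_j]_k|}{[\eta_j]_0}.\tag{A3}
$$
This applies to $\eta=u$ with $W_j=u_j^2$. It also applies to $\eta=d$ with $W_j=X^2+Xu_j+u_j^2$ and $d_0=d_{N+1}=X$.

Consider the open conditions
$$
\begin{gathered}
{[u_j]_0}>0,\qquad[d_j]_0>0,\qquad\|\Sigma(u)\|<1.06,\\
[u_j^3]_0<1.06[u_j]_0,\qquad[(X^2+Xu_j+u_j^2)d_j]_0<3.45[d_j]_0 .
\end{gathered}\tag{A4}
$$
Equation (5) implies these, by Eqs. (A1) and (A2). We show the converse.

For $u$, let $e$ be the series with coefficients $\max(\sigma_k-[B]_k,0)$. Equation (A3) gives $(n^2-0.06)\sigma_k\le\frac43[\Sigma^3]_k$. Subtracting Eq. (A1) and summing over $k$ yields
$$
8.94\|e\|\le4(1.06)^2\|e\| .
$$
So $e=0$ and $u_j\preceq[u_j]_0B$.

For $d$, we now have $W_j\preceq4B^2$. Let $e$ have coefficients $\max(\sigma_k-[Z]_k,0)$. A positive excess can only come from an interior site, because $X\preceq[X]_0Z$. Equations (A2) and (A3) give
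$$
6.55\|e\|\le4\|B\|^2\|e\|\le4.44\|e\| .
$$
Again $e=0$. Thus Eqs. (5) and (A4) are equivalent for solutions.

**Continuation.** By Eq. (3), mode 1 bifurcates simply, with $u_j=\epsilon\sin(hj)\cos\tau+O(\epsilon^3)$ and $\mu-\Omega_1^2$ a positive multiple of $\epsilon^2$ at leading order. Conditions (A4) hold for small $\epsilon$.

Whenever they hold, Eq. (4) makes $Q$ negative definite on the $N$-dimensional space of functions $\chi u$. On cosine series without a first harmonic, $Q$ is positive definite, by Eq. (3) and $3u_j^2\le4\|B\|^2<9$. This subspace has codimension $N$, so the linearization on cosine series is invertible. The implicit function theorem continues the branch analytically in $\mu$.

Suppose the continuation, or Eq. (A4), first failed at a finite $\bar\mu>\Omega_1^2$. The majorants give a limiting solution satisfying Eq. (5), except that some first harmonic might vanish.

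If $[d_j]_0=0$, then $d_j=0$. The $k=0$ equation propagates this to the boundary, contradicting $d_0=X$.

If $[u_j]_0=0$, the same argument gives $u=0$. The normalized first harmonics then converge to a nonnegative eigenvector of $-\Delta$, which forces $\bar\mu=\Omega_1^2$.

Both cases are impossible, so the branch extends to all $\mu>\Omega_1^2$. Finally, pairing the $k=0$ equation with $\sin(hj)$ and using $[u_j^3]_0\le[u_j]_0^3$ gives $\max_j[u_j]_0^2\ge1-\Omega_1^2/\mu$. The energy therefore tends to infinity. ∎

## APPENDIX B: PROOF OF LEMMA 2

We may assume that the lattice extends to $+\infty$. Let $r$ be the number of holes. By the contraction property, $v$ is analytic in $\mu$ near $[25/3,\infty)$ and approaches $\pm1$ exponentially at infinity. Also $|v_j|<1$ for real $\mu$, since $|v_j|=1$ would force $v$ to be constant.

Put $L_\pm=L_0\pm U$. With $p=f+g$ and $z=\nu^2$, Eq. (10) becomes
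$$
\mathcal Tp=zp,\qquad\mathcal T=L_-L_+ .
$$
The essential spectrum of $\mathcal T$ is $[0,16+8\mu]$. The diagonal of $L_+$ is $G'(v_j)$, so diagonal dominance makes $L_+$ invertible, with exactly $r$ negative directions. The operator $\mathcal T$ is self-adjoint for the product $(p,p')_+=\langle L_+p,p'\rangle$.

**1. No holes.** If $r=0$, some bond has $v_jv_{j+1}<0$. Since $L_-v=0$,
$$
\langle L_-\chi v,\chi v\rangle=\sum_jv_jv_{j+1}(\chi_{j+1}-\chi_j)^2 .
$$
This is negative if $\chi$ jumps from 0 to 1 on that bond and then decreases slowly to zero. As $L_+>0$, the operator $\mathcal T$ has a negative eigenvalue, and $\nu$ is imaginary. From now on $r\ge1$.

**2. Nonradiating eigenvalues.** On the constant background, solutions $\zeta^j$ satisfy
$$
\zeta+\zeta^{-1}=2+\mu\pm\sqrt{\mu^2+z}.
$$
For $z\notin(-\infty,-\mu^2]$ the square root has positive real part. The decaying root for the plus sign then has strictly smallest modulus. The discrete Levinson theorem [15] gives a unique solution $F_j=\zeta^j(1+o(1))$ as $j\to+\infty$, and its Volterra series is analytic in $(z,\mu)$.

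Call $z$ *nonradiating* if $F$ satisfies the fixed-end conditions or, on $\mathbb Z$, is proportional to the corresponding solution at $-\infty$. This is a finite set of analytic equations, and it makes $z$ an eigenvalue.

For $z\in[0,16+8\mu]$, the roots for the minus sign lie on the unit circle. Every eigenvalue in this interval is therefore nonradiating, and its eigenspace is spanned by $F$.

Equation (10) gives
$$
|\operatorname{Im}\nu|\,\|\psi\|_2^2\le2\sum_jU_j|f_jg_j|<\mu\|\psi\|_2^2 .
$$
So the compact spectrum of $\mathcal T$ avoids the cut $(-\infty,-\mu^2]$, also for $\mu$ in a connected complex neighborhood of $[25/3,\infty)$. The analytic set of nonradiating pairs $(z,\mu)$ thus projects properly to this neighborhood, with finite fibers.

By Weierstrass preparation, this set is a branched covering together with isolated points. Outside a discrete set of $\mu$, there is a *constant* number $\mathsf d$ of distinct nonradiating values $z_i(\mu)$, locally analytic in $\mu$. The product
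$$
\Pi(\mu)=\prod_{i=1}^{\mathsf d}\sum_jF_j(z_i)\,(L_+F(z_i))_j
$$
is single-valued and locally bounded, and hence extends analytically.

**3. Large $\mu$.** We show that $\mathsf d\le r-1$ and $\Pi\not\equiv0$.

As $\mu\to\infty$, we have $U_j=\mu c_j^2+O(1)$. Up to $O(\mu^{-1})$, the operator $JK/\mu$ is block diagonal. Its blocks are $\operatorname{diag}(-1,1)$ at holes and a fixed nilpotent matrix elsewhere. Thus $s=\nu/\mu$ is close to $0$ or $\pm1$, and by the symmetry $\nu\to-\nu$ we need only consider $0$ and $1$.

The spectral subspace for $s\approx1$ has dimension $r$ and is $O(\mu^{-1})$-close to the span of the $g$-components at the holes. The form $\langle J\psi,\psi\rangle$ is negative definite on it. It therefore has a basis of real eigenvectors with real eigenvalues, orthonormal up to $O(\mu^{-1})$. Each has $(p,p)_+=\nu\langle J\psi,\psi\rangle\ne0$.

Write Eq. (10) as $\psi_{j-1}+\psi_{j+1}=\mu[D_j+O(\mu^{-1})]\psi_j$, where
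$$
D_j=\begin{pmatrix}1-s&1\\1&1+s\end{pmatrix}\ \ (c_j\ne0),\qquad D_j=\begin{pmatrix}-1-s&0\\0&-1+s\end{pmatrix}\ \ (c_j=0).
$$
The first matrix has the dominant eigenvector $(\sqrt{1+s^2}-s,\,1)$. Leftward iteration through sites that are not holes preserves an arbitrarily narrow cone about it and amplifies by at least $\mu/2$. The solution $F$ starts in this cone, so it reaches the last hole $j_*$ with this direction, up to $o(1)$.

If $s\to0$, the direction is $(1,1)$. The finitely many holes preserve it up to $o(1)$ and also amplify by at least $\mu/2$. The solution keeps growing to the left, so $z$ is not nonradiating.

If $s\to1$, a normalized nonradiating eigenvector has $f_{j_*}=(\sqrt2-1+o(1))g_{j_*}$. Since $f=O(\mu^{-1})$, also $g_{j_*}=O(\mu^{-1})$. This cannot hold for all $r$ basis vectors, whose values of $|g_{j_*}|^2$ sum to $1+o(1)$.

Hence $\mathsf d\le r-1$, and $\Pi\ne0$ for large nonexceptional $\mu$.

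**4. The interval $I$.** Exclude the finitely many $\mu\in I$ that are exceptional in step 2 or are zeros of $\Pi$. Suppose that all eigenvalues $\nu$ are real, so that all eigenvalues $z$ are nonnegative.

Pontryagin's theorem [11,16] states that a bounded self-adjoint operator in a Pontryagin space with $r$ negative squares has an $r$-dimensional invariant subspace on which the inner product is nonpositive. Let $\mathcal N$ be such a subspace for $\mathcal T$.

No eigenvalue of $\mathcal T|_{\mathcal N}$ exceeds $16+8\mu$. Indeed, on $I$ this would give $\nu>\mu+2/3$. The second row of Eq. (10) reads
$$
Pg=-Uf,\qquad P=-\Delta+2U+\nu-\mu .
$$
The kernel of $P^{-1}$ is nonnegative, and the maximum principle gives $P^{-1}U\mathbf1\le1/2$ and $\rho:=P^{-1}\mathbf1\le3/2$. Hence
$$
(2+2U_j)\rho_j\le1+\rho_{j-1}+\rho_{j+1}\le4,\qquad U_j\rho_j\le\frac{2\mu}{\mu+1}.
$$
These bound the row and column sums of $P^{-1}U$, so Schur's test gives $\|P^{-1}U\|_2^2\le\mu/(\mu+1)<1$. Then $(p,p)_+=\nu(\|f\|_2^2-\|g\|_2^2)>0$, which is impossible in $\mathcal N$.

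All eigenvalues of $\mathcal T|_{\mathcal N}$ thus lie in $[0,16+8\mu]$. By step 2 they are nonradiating and geometrically simple. They have no Jordan chains, because $(\mathcal T-z)p=F$ would imply $(F,F)_+=0$, contrary to $\Pi\ne0$. There are consequently $r$ distinct nonradiating values, contradicting $\mathsf d\le r-1$. ∎

## APPENDIX C: DERIVATION OF THE TRANSITION CURVES

Concavity of the sine gives $\delta(0)<0$. For large $\phi_2$ we have $\delta>0$, because $\Omega_+^2+\Omega_-^2-2\Omega_0^2=4\cos\alpha(1-\cos\kappa)>0$. So a positive zero exists.

At any zero, $\omega_+-\omega_-=2\sin\alpha\sin\kappa/\omega_0$. Inserting this in $(\omega_++\omega_-)^2+(\omega_+-\omega_-)^2=2(\omega_+^2+\omega_-^2)$ gives Eq. (11). The zero is simple, since $\delta'=\frac12(\omega_+^{-1}+\omega_-^{-1}-2\omega_0^{-1})>0$ there.

By the first nonresonance assumption, Lyapunov–Schmidt reduction gives a QB analytic in its amplitude and in $\phi_2$, with
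$$
\omega=\omega_0+\frac{9\Gamma_{00}\varepsilon}{8\omega_0^3}+O(\varepsilon^2).
$$
The variational equation is even in the amplitude and hence analytic in $\varepsilon$. Its sideband block, to first order, is
$$
\ddot\xi_\pm+\omega_\pm^2\xi_\pm+\frac{3\varepsilon}{\omega_0^2}(1+\cos2\omega t)\Big(\Gamma_{\pm\pm}\xi_\pm+\tfrac12\Gamma_{+-}\xi_\mp\Big)=0 .
$$
The condition $2q_0+m\ne N+1$ excludes an additional umklapp term.

By the second assumption, the nonreal eigenvalue $e^{i\pi\omega_+/\omega_0}$ of $M$ has multiplicity exactly two at the tip. Its spectral projection is analytic nearby, and couplings to other modes enter only at second order.

Taking $\xi_+\propto e^{ist}$ and $\xi_-\propto e^{i(s-2\omega)t}$, degenerate perturbation theory gives, to leading order,
$$
(s-\tilde\omega_+)(2\omega-s-\tilde\omega_-)=\Big(\frac{3\varepsilon S}{8\omega_0^2}\Big)^2,\qquad\tilde\omega_\pm=\omega_\pm+\frac{3\varepsilon\Gamma_{\pm\pm}}{2\omega_0^2\omega_\pm}.
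$$
The two exact exponents therefore have the analytic discriminant
$$
(s_1-s_2)^2=\Big(\delta+\frac{3\varepsilon R}{4\omega_0^2}\Big)^2-\Big(\frac{3\varepsilon S}{4\omega_0^2}\Big)^2+O\big((|\varepsilon|+|\phi_2-\phi_2^*|)^3\big).
$$
Symplecticity makes $\{s_1,s_2\}$ invariant under complex conjugation. The discriminant is thus real, and it is negative exactly when the multipliers leave the unit circle. Its quadratic part is nondegenerate and indefinite, because $\delta'\neq0$ and $S>0$. The analytic Morse lemma gives the two curves (12). ∎
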